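\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof for finite field Besicovitch sets]
{A short proof of the lower bound for finite field Besicovitch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite field, and suppose that $P \subseteq F^4$ contains a line
in each direction. Tao proved that $|P| \gtrapprox |F|^{3+1/16}$ in odd
characteristic, and Dvir later reached the optimal exponent $4$. We give a
simpler proof of the optimal exponent, in the form $|P| \geq (|F|/4)^4$, by
writing down that many linearly independent functions on $P$. Any proposed
relation among them is refuted on a single line. The argument does not use the
Schwartz--Zippel lemma, and it works in every dimension and characteristic.
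\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with $q$ elements, and let $n \geq 2$. A subset $P$ of $F^n$
is called a \emph{Besicovitch set} if each direction is represented by some
line inside $P$. Wolff \cite{wolff} asked whether such a set must have at least
$c_n q^n$ points, and proved this with the exponent $(n+2)/2$ in place of $n$.
In four dimensions his exponent is $3$. It was improved by Tao, who combined
incidence counting with the geometry of reguli.

\begin{theorem}[\cite{tao}]\label{tao-thm}
Suppose $F$ has odd characteristic. For each $\varepsilon>0$, every Besicovitch
set $P \subseteq F^4$ obeys
$|P| \geq c_\varepsilon q^{3+\frac{1}{16}-\varepsilon}$, where
$c_\varepsilon>0$ depends only on $\varepsilon$.
\end{theorem}

Wolff's question was then settled by Dvir \cite{dvir}, whose argument (with a
refinement due to Alon and Tao) gives $|P| \geq \binom{q+n-1}{n}$. Longer
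arguments give better constants \cite{ss}, \cite{dkss}, \cite{bc}. Over prime
fields there is also a proof of the exponent $n-\varepsilon$ by Dhar and Dvir
\cite{dd}, which quotes a formula for the rank of the point-hyperplane
incidence matrix.

To our knowledge, Dvir's argument is the simplest existing route to Theorem
\ref{tao-thm}. It has four steps.
\begin{itemize}
\item[(a)] If $P$ is small, then by counting monomials and comparing dimensions
one finds a non-zero polynomial $g$ of degree less than $q$ vanishing on $P$.
\item[(b)] On each line in $P$, the restriction of $g$ has too many roots, and
so is the zero polynomial.
\item[(c)] One splits $g$ into homogeneous parts, and deduces from (b) that the
top part vanishes at every direction.
\item[(d)] One shows that a non-zero polynomial of degree less than $q$ cannot
vanish on all of $F^n$. This is a case of the Schwartz--Zippel lemma, and is
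usually proved by a separate induction on $n$.
\end{itemize}

The purpose of this note is to remove steps (c) and (d). In their place we use
the remark that a linear form $x_i - st$ is constant along a line exactly when
the line has slope $s$ in the $i$-th coordinate. What is left of (a) and (b) is
a pair of basic facts: the functions on $P$ form a space of dimension $|P|$,
and a non-zero polynomial \emph{in one variable} has no more roots than its
degree. From these we prove

\begin{theorem}\label{main}
Every Besicovitch set $P \subseteq F^n$ obeys $|P| \geq (q/n)^n$.
\end{theorem}

When $n=4$ this reads $|P| \geq q^4/256$, which implies Theorem \ref{tao-thm}
with no $\varepsilon$ and no condition on the characteristic. The bound itself
is of course contained in \cite{dvir}, and the contribution here is the proof.
A small variation recovers Dvir's constant exactly; see Section
\ref{remarks-sec}.

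The proof is still an instance of the polynomial method, and the idea of
playing the dimension of a space of polynomials against their behaviour on
lines is Dvir's. Our functions are built from homogenized Lagrange
interpolation polynomials. Lagrange interpolation on a grid is a known route to
the Combinatorial Nullstellensatz \cite{lason}, \cite{kp}, and proving
independence by triangularity is standard in extremal combinatorics \cite{bf}.
Within the Kakeya literature, Ball, Blokhuis and Domenzain \cite{bbd} work with
grids of directions, and use the products $\prod_{s \in S}(x_i - st)$ to
describe the ideal of such a grid. Bukh and Chao \cite{bc} give the last
coordinate a special role, as we do.

We fix notation in Section \ref{notation-sec}, motivate the choice of functions
in Section \ref{heuristic-sec}, and prove Theorem \ref{main} in Section
\ref{proof-sec}. Section \ref{collision-sec} gives an alternative ending to the
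proof, in which the comparison of dimensions is also dropped and the
intersections between lines are counted as roots of a single determinant.

\section{Notation}\label{notation-sec}

Points of $F^n$ are written $(x,t)$, with
$x = (x_1,\ldots,x_{n-1}) \in F^{n-1}$ and $t \in F$; we call $t$ the
\emph{height}. A \emph{line of slope} $u \in F^{n-1}$ is a set
$\{ (a+tu,t) : t \in F \}$ with $a \in F^{n-1}$. Thus a Besicovitch set
contains a line of each slope. The \emph{degree on this line} of a polynomial
$f(x,t)$ is the degree of the formal polynomial $f(a+tu,t) \in F[t]$, where the
zero polynomial has degree $-\infty$.

\section{A model case}\label{heuristic-sec}

This section is for motivation only. Suppose that all the lines pass through
the origin, and keep only those whose slopes lie in a grid $S^{n-1}$. The form
$x_i - st$ then vanishes on every line whose slope has $i$-th coordinate $s$.
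By multiplying such forms together we obtain, for each $w \in S^{n-1}$, a
function which survives only on the line of slope $w$. Multiplying in turn by
powers of $t$ gives many independent functions for each line.

Now translate the lines arbitrarily. The forms which used to vanish on a line
are now merely constant on it. But a constant factor still lowers the degree of
a product, and this turns out to be enough.

\section{Proof of Theorem \ref{main}}\label{proof-sec}

Let $m := \lceil q/n \rceil$, so that $n(m-1)<q$. Fix a set $S \subseteq F$
with $m$ elements. For $w \in S^{n-1}$ define
\[
f_w(x,t) := \prod_{i=1}^{n-1} \ \prod_{s \in S \setminus \{w_i\}} (x_i - st).
\]
This is a product of $d := (n-1)(m-1)$ linear forms.

\begin{lemma}\label{degree}
On a line of slope $u \in S^{n-1}$, the degree of $f_w$ equals $d$ if $w=u$,
and is less than $d$ if $w \neq u$.
\end{lemma}

\begin{proof}
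On the line, $x_i - st$ becomes $a_i + (u_i - s)t$. This is constant if
$s = u_i$, and has degree one otherwise. A factor with $s=u_i$ appears in $f_w$
precisely when $w_i \neq u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that the $m^n$ functions
\[
t^j f_w(x,t), \qquad 0 \leq j < m, \quad w \in S^{n-1},
\]
are linearly independent on $P$, since then $|P| \geq m^n \geq (q/n)^n$.

Let $g$ be a non-trivial linear combination of them. Among the terms with
non-zero coefficient, pick one, $t^k f_u$, with $k$ as large as possible, and
take a line of slope $u$ in $P$. By Lemma \ref{degree}, this term has degree
$k+d$ on the line, and all the other terms have smaller degree. So $g$
restricts to a non-zero polynomial in $t$ of degree $k+d \leq n(m-1) < q$, and
it cannot vanish at all $q$ points of the line.
\end{proof}

\section{Counting collisions}\label{collision-sec}

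In the plane, the classical argument bounds the overlap between the lines
directly, using the fact that two lines meet at most once. Lemma \ref{degree}
allows a direct count of this kind in every dimension. Note that the definition
of $f_w$ and the proof of the lemma are valid for any finite non-empty subset
$S$ of any field.

\begin{proposition}\label{collision}
Let $S$ be a set of $m \geq 1$ elements of an arbitrary field, and let
$d := (n-1)(m-1)$. Choose one line of each slope $u \in S^{n-1}$, and let
$\mu(p)$ be the number of these lines through the point $p$. Then
\[
\sum_{p :\, \mu(p) \geq 1} (\mu(p)-1) \leq d\, m^{n-1}.
\]
\end{proposition}

\begin{proof}
Write the lines as $\{(a_u+tu,t)\}$, and set
\[
D(t) := \det \bigl( f_w(a_u+tu,t) \bigr)_{u,w \in S^{n-1}}.
\]
By Lemma \ref{degree}, the product of the diagonal entries has degree
$d\,m^{n-1}$, and every other term in the expansion has smaller degree. Hence
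$D$ is a non-zero polynomial of degree $d\,m^{n-1}$.

Fix a height $\tau$, and group the lines according to their point $p$ at this
height. The $\mu(p)$ rows in a group coincide at $t=\tau$. Subtracting one of
them from the others leaves $D$ unchanged, and makes $\mu(p)-1$ rows divisible
by $t-\tau$. So $D$ vanishes at $\tau$ to order at least $\sum_p (\mu(p)-1)$,
the sum being over the groups. Now sum over $\tau$.
\end{proof}

Over $F$, with $m = \lceil q/n \rceil$, the union of the lines therefore has at
least $q\,m^{n-1} - d\,m^{n-1} \geq m^n$ points, which gives Theorem \ref{main}
again.

Comparing the size of a determinant with its forced vanishing is the principle
behind the determinant method of Bombieri--Pila \cite{bp} and Heath-Brown
\cite{hb}. For matrices of polynomials it is used in much the above form by
Guruswami and Kopparty \cite{gk}. We are not aware of an earlier application of
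this determinant to Besicovitch sets.

\section{Remarks}\label{remarks-sec}

The constant $n^{-n}$ comes from using the Lagrange basis, which keeps Lemma
\ref{degree} as simple as possible. The Newton basis gives Dvir's bound.
Enumerate $F = \{s_0,\ldots,s_{q-1}\}$, and consider the $\binom{q+n-1}{n}$
functions $t^j h_\alpha$, where
\[
h_\alpha(x,t) := \prod_{i=1}^{n-1} \ \prod_{0 \leq r < \alpha_i} (x_i - s_r t)
\]
and $j,\alpha_1,\ldots,\alpha_{n-1}$ are non-negative integers whose sum
$j+|\alpha|$ is less than $q$. On a line of slope
$(s_{\beta_1},\ldots,s_{\beta_{n-1}})$, the degree of $h_\alpha$ is $|\alpha|$
if $\alpha_i \leq \beta_i$ for all $i$, and is smaller otherwise. Given a
non-trivial linear combination, look at the terms for which $j+|\alpha|$ is
largest, and among them pick $t^k h_\beta$ with $|\beta|$ smallest. Each of the
others has $\alpha_i > \beta_i$ for some $i$. So on the line of the above
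slope, $t^k h_\beta$ is the only term to reach degree $k+|\beta|<q$, and the
combination does not vanish at every point of that line. Thus
$|P| \geq \binom{q+n-1}{n}$, which is at least $q^4/24$ in four dimensions.

Finally, Tao \cite{tao} exhibited a quadric in $F^4$ with about $q^3$ points
which contains about $q^3$ lines, few of them in any one plane or $3$-space.
A proof of Theorem \ref{tao-thm} must therefore use more about the directions
than this non-concentration. In Section \ref{proof-sec} that happens at one
place: the combination $g$ dictates a slope $u$, and $P$ is obliged to contain
a line of that slope.

\end{document}
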